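\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[margin=1.12in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\by}{\mathbf y}
\newcommand{\bk}{\mathbf k}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\dist}{dist}
\title[Positive solutions without an energy bound]{Uniqueness and the number of positive solutions to subcritical Hamiltonian systems without an energy bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
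\subjclass[2020]{35J47, 35B25, 35A02, 35B40}
\keywords{Hamiltonian elliptic system, global uniqueness, moving planes, clusters of peaks, exact multiplicity}
\begin{document}
\begin{abstract}
We count the positive solutions of a singularly perturbed Hamiltonian elliptic system with potential $a$ and subcritical powers $p,q>1$. If $a$ is a single star-shaped well with a suitable behavior at infinity, there is exactly one positive solution. If $a$ has $m$ star-shaped wells, exactly $2^m-1$ positive solutions are small outside them. We assume no symmetry, no energy bound and no closeness to a sum of profiles, and the minima may be degenerate.

For nondegenerate critical points of any index we determine when a prescribed number of peaks at each point gives no solution, exactly one, or several. It follows that the count $2^m-1$ holds without an energy bound if and only if all the points are minima. Otherwise the number of solutions tends to infinity, and we find the sharp energy threshold below which the count remains true.
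\end{abstract}
\maketitle

\section{Introduction}

This paper studies the set of all classical solutions of
\begin{equation}\label{eq:system}
 \begin{cases}
 -\eps^2\Delta u+a(x)u=v^p&\text{in }\R^N,\\
 -\eps^2\Delta v+a(x)v=u^q&\text{in }\R^N,\\
 u,v>0,\qquad u(x),v(x)\to0&\text{as }|x|\to\infty,
 \end{cases}
\end{equation}
for small $\eps>0$. Our standing assumptions are
\begin{equation}\label{eq:exponents}
 N\ge2,\qquad p,q>1,\qquad \frac1{p+1}+\frac1{q+1}>\frac{N-2}N,
\end{equation}
and $a\in C_b^3(\R^N)$ with $0<a_*\le a\le a^*$. When $p=q$, the maximum principle gives $u=v$, and \eqref{eq:system} is the scalar nonlinear Schr\"odinger equation.

For the scalar equation, solutions with one peak at each of several nondegenerate critical points of $a$ go back to Floer and Weinstein \cite{FW} and Oh \cite{Oh}. Their uniqueness among solutions of the same shape was studied in \cite{CH,Gr,CLL}; see also \cite{KN}. Kang and Wei \cite{KW} placed several peaks at one local maximum, and showed that a fixed number $k\ge2$ of peaks cannot collect at a nondegenerate minimum. D'Aprile and Ruiz \cite{DR} constructed such clusters at saddles. There are also positive solutions of unbounded scaled energy, for instance those concentrating on spheres \cite{AMN}. Uniqueness among all positive solutions is known for certain radial potentials \cite{BO}.

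For Hamiltonian systems, concentration in potential wells was obtained by Ramos and Tavares \cite{RT}; see the survey \cite{BDT}. The closest work to ours is that of Guo \cite{G}. Given $m$ nondegenerate critical points, Guo constructs a solution of \eqref{eq:system} with one peak at each point of any nonempty subset, and computes its relative Morse index. These $2^m-1$ solutions are shown to be the only ones near the corresponding sums of profiles \cite[Theorems~1.1 and~1.4]{G}. They are also the only ones in classes defined by an energy bound that leaves no room for one more peak \cite[Theorem~1.5]{G}.

We remove these restrictions at minima, and we determine what happens at the other critical points when the energy is allowed to be any bounded quantity. We know of no earlier version of Theorems~\ref{thm:global} and~\ref{thm:wells} for nonsymmetric potentials, even when $p=q$.

Without an energy bound, a solution need not split into finitely many peaks. We therefore look only at the point farthest from the bottom of the well at which $u+v$ is not small. A plane is moved inward from this point by a distance $O(\eps)$. The reflection inequality for $a$ is available only near the point, so the usual comparison fails. Instead we stop the plane when the linearized system in the half-space loses stability, and test the reflected equations with the resulting positive solution of the adjoint system. This gives an integral inequality in which the contribution of the correct sign dominates. Moving planes are due to Alexandrov and, for semilinear equations, to Gidas, Ni and Nirenberg \cite{GNN}. Their link with the principal eigenvalue is in the spirit of \cite{BN}. The use of instability to exclude limits of positive solutions follows an idea of Dancer \cite{Da}.

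At saddles and maxima we use a finite-dimensional reduction in the spaces of \cite{G}, with error estimates that resolve the interaction of nearby peaks. The reduced energy is the one familiar from \cite{KW,DR}. A formula for the Jacobian gives uniqueness of clusters at saddles of index one. A parity argument gives a second cluster when the index is larger.

\subsection{Main conclusions}

We rely on two classification results.

\smallskip
\noindent\textbf{(A)} \emph{For $b>0$ the system
\begin{equation}\label{eq:limit}
 (-\Delta+b)U=V^p,\qquad(-\Delta+b)V=U^q\quad\text{in }\R^N
\end{equation}
has a positive radial solution $W_b=(U_b,V_b)\in H^1(\R^N)^2$. Every positive $H^1$ solution is a translate of $W_b$. The kernel in $H^2(\R^N)^2$ of the linearization at $W_b$ is spanned by $\partial_1W_b,\dots,\partial_NW_b$.}

We take (A) from \cite[Section~1.1, Lemma~2.1 and (9.1)]{G}. Uniqueness and nondegeneracy are quoted there from Theorem~1.2 of the reference labeled CR2026.

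\smallskip
\noindent\textbf{(B)} \emph{Under \eqref{eq:exponents}, the system $-\Delta u=v^p$, $-\Delta v=u^q$ has no positive $C^2$ solution in $\R^N$.}

This is classical for $p=q$ \cite{GS} and is known for $N\le4$; see \cite{So}. The general case is Theorem~1.1 of the recent preprint \cite{OA}. We use (B) only for the uniform bound in Lemma~\ref{lem:bound}. Without it, the proofs still apply to uniformly bounded families of solutions.

\smallskip
Fix $\delta>0$ with $p\delta^{p-1},q\delta^{q-1}\le a_*/2$. The \emph{core} of a solution $z=(u,v)$ is
\[
 K(z)=\{x:u(x)+v(x)\ge\delta\}.
\]
Evaluating the equations at a maximum of $u+v$ shows that this maximum exceeds $\delta$. So the core is compact and nonempty. Given bounded open sets $\Omega_1,\dots,\Omega_m$ with disjoint closures, put
\[
 \cS_\eps=\{z\text{ solves \eqref{eq:system}}:\ K(z)\subset\Omega_1\cup\dots\cup\Omega_m\}.
\]
Nothing is required of $z$ inside these sets.

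We call $P$ a \emph{regular minimum} if $a$ is convex near $P$ and, for some $s\ge2$,
\[
 c|x-P|^s\le a(x)-a(P)\le C|x-P|^s\quad\text{near }P.
\]
Nondegenerate minima are regular, with $s=2$. A \emph{well} centered at such a point is a bounded open set $\Omega\ni P$ with $(x-P)\cdot\nabla a(x)>0$ on $\overline\Omega\setminus\{P\}$. Small balls about $P$ are wells. For global statements we use the condition
\begin{equation}\label{eq:infinity}
 x\cdot\nabla a(x)\ge c_0|x|\bigl(|\nabla a(x)|+e^{-C_0|x|}\bigr)\quad\text{for }|x|\ge R_0,
\end{equation}
with some positive $c_0,C_0,R_0$.

\begin{theorem}\label{thm:global}
Let $P$ be a regular minimum, let $(x-P)\cdot\nabla a(x)>0$ for all $x\ne P$, and assume \eqref{eq:infinity}. Then \eqref{eq:system} has exactly one solution for every sufficiently small $\eps$.
\end{theorem}

An example is $a=2-(1+h)^{-1}$, where $h\ge0$ is any smooth function with $cI\le D^2h\le CI$ and bounded third derivatives. The next theorem treats several wells and makes no assumption at infinity.

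\begin{theorem}\label{thm:wells}
Let $\Omega_1,\dots,\Omega_m$ be wells with disjoint closures, centered at $P_1,\dots,P_m$. For small $\eps$ and every nonempty $J\subset\{1,\dots,m\}$, exactly one $z\in\cS_\eps$ has a core that meets precisely the wells $\Omega_i$, $i\in J$. This core lies within distance $C\eps$ of $\{P_i:i\in J\}$. In particular, $\#\cS_\eps=2^m-1$.
\end{theorem}

If the minima are nondegenerate and $a\in C_b^4$, these are the solutions constructed in \cite{G}. The spectral and index formulas of that paper then hold for every element of $\cS_\eps$.

Now let $P_1,\dots,P_m$ be distinct nondegenerate critical points with Morse indices $\iota_i$. Take $\Omega_i=B_\rho(P_i)$, with $\rho$ so small that the closed balls are disjoint, contain no other critical point, and are wells when $\iota_i=0$. Write $W_i=(U_i,V_i)=W_{a(P_i)}$ and
\[
 \cQ_i(z)=\eps^{-N}\int_{\Omega_i}u^{q+1},\qquad E_i=\int_{\R^N}U_i^{q+1}.
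\]
For a nonzero vector $\bk=(k_1,\dots,k_m)$ of nonnegative integers, let
\[
 \cS_\eps(\bk)=\{z\in\cS_\eps:\ |\cQ_i(z)-k_iE_i|<E_i/2\text{ for all }i\}.
\]

\begin{theorem}\label{thm:clusters}
\textup{(i)} Let $\eps_n\to0$ and $z_n\in\cS_{\eps_n}$. Suppose that $\cQ_i(z_n)$ is bounded for each $i$ with $\iota_i\ge1$. Along a subsequence there are $\bk\neq0$, with $k_i\le1$ when $\iota_i=0$, and points $x_{ij,n}=P_i+O(\eps_n|\log\eps_n|)$ such that
\[
 \Bigl\|z_n-\sum_i\sum_{j=1}^{k_i}W_i\Bigl(\frac{\cdot-x_{ij,n}}{\eps_n}\Bigr)\Bigr\|_\infty\to0,
 \qquad \cQ_i(z_n)\to k_iE_i.
\]
\textup{(ii)} Fix $\bk$. For all sufficiently small $\eps$:
\begin{enumerate}
\item[(a)] if $k_i\ge2$ for some $i$ with $\iota_i=0$, then $\cS_\eps(\bk)$ is empty;
\item[(b)] if $k_i\le1$ for every $i$ with $\iota_i\ne1$, then $\#\cS_\eps(\bk)=1$;
\item[(c)] in the remaining case, $\#\cS_\eps(\bk)\ge2$.
\end{enumerate}
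\end{theorem}

\begin{corollary}\label{cor:count}
In the setting of Theorem~\ref{thm:clusters} the following hold.
\begin{enumerate}
\item[(i)] If all $\iota_i=0$, then $\#\cS_\eps=2^m-1$ for small $\eps$. Otherwise $\#\cS_\eps\to\infty$ as $\eps\to0$.
\item[(ii)] Let $0<\kappa<\min_iE_i$, and let $\bar k_i\ge1$ be integers with $\bar k_i=1$ when $\iota_i\ne1$. For small $\eps$, exactly $\prod_i(\bar k_i+1)-1$ elements of $\cS_\eps$ satisfy
\[
 \cQ_i(z)\le(\bar k_i+1)E_i-\kappa\quad\text{for every $i$ with }\iota_i\ge1.
\]
\item[(iii)] Assume \eqref{eq:infinity}, and suppose that $P_1,\dots,P_m$ are all the critical points of $a$. For each $E>0$ and small $\eps$, every solution of \eqref{eq:system} with $\eps^{-N}\int u^{q+1}\le E$ belongs to $\cS_\eps$.
\end{enumerate}
\end{corollary}

Thus the count $2^m-1$ holds under the bounds $\cQ_i\le2E_i-\kappa$ at the points that are not minima. By Theorem~\ref{thm:clusters} it fails if one of these bounds is raised to $2E_i+\kappa$. If \eqref{eq:infinity} holds and $a$ has only nondegenerate minima and saddles of index one, part (iii) completes the classification of all solutions of bounded scaled energy. We do not classify solutions of unbounded energy near saddles or maxima. In case (c) we give only a lower bound; at a maximum of a radial potential, rotations produce infinitely many solutions.

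Section~\ref{sec:profiles} collects estimates for the profiles and for arbitrary solutions. The reduction is carried out in Section~\ref{sec:construction}, and the moving plane argument in Section~\ref{sec:planes}. Theorems~\ref{thm:global} and~\ref{thm:wells} are proved in Section~\ref{sec:wells}. Section~\ref{sec:count} proves Theorem~\ref{thm:clusters} and Corollary~\ref{cor:count}.

\section{Autonomous profiles and uniform estimates}\label{sec:profiles}

The letters $c,C,\sigma$ denote positive constants independent of $\eps$ and of the solution. We write $G_b$ for the kernel of $(-\Delta+b)^{-1}$.

\subsection{Decay of the profiles}

The interaction of two peaks is described by the radial function $w_b=V_b^p*V_b$. We also regard radial functions as functions of $t=|y|$.

\begin{lemma}\label{lem:profile}
Each of $h=U_b,V_b,w_b$ satisfies, with some $c_h>0$,
\[
 h(t)\sim c_ht^{-(N-1)/2}e^{-\sqrt b\,t},\qquad h'/h\to-\sqrt b,\qquad h''/h\to b\quad\text{as }t\to\infty.
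\]
Hence $U_b$ and $V_b$ are comparable, $|Dh|+|D^2h|\le Ch$, and $|D^3w_b|\le Cw_b$. Also $D^3W_b\in L^2\cap L^{N+1}$.
\end{lemma}

\begin{proof}
By comparison, $U_b+V_b=O(e^{-\beta t})$ for every $\beta<\sqrt b$. The function $(-\Delta+b)h$ is $V_b^p$, $U_b^q$ or $V_b^p*U_b^q$. It is therefore positive and $O(e^{-\beta t})$ for some $\beta>\sqrt b$. Variation of constants in the radial equation gives $h=cG_b+o(G_b)$ and $h'=cG_b'+o(G_b)$ with $c>0$. The equation then gives $h''$. Finally $D^3w_b=D(V_b^p)*D^2V_b$, and the last assertion follows by differentiating \eqref{eq:limit} once.
\end{proof}

\subsection{Estimates for arbitrary solutions}

Given $x_0\in\R^N$ and an orthogonal matrix $O$, the substitution $x=x_0+\eps Oy$ turns \eqref{eq:system} into
\begin{equation}\label{eq:scaled}
 (-\Delta+A)u=v^p,\qquad(-\Delta+A)v=u^q,\qquad A(y)=a(x_0+\eps Oy).
\end{equation}
We keep the notation $z$ and $K$ for the rescaled solution and its core. The first estimate is the usual blow-up argument of Gidas and Spruck.

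\begin{lemma}\label{lem:bound}
Every rescaled solution satisfies $|z|+|\nabla z|\le C$.
\end{lemma}

\begin{proof}
Put $\alpha=2(p+1)/(pq-1)$, $\beta=2(q+1)/(pq-1)$ and $\mu=\max(u^{1/\alpha}+v^{1/\beta})$, attained at $y_0$. Suppose $\mu\to\infty$ along a sequence. The pair $(\mu^{-\alpha}u,\mu^{-\beta}v)(y_0+y/\mu)$ is bounded and solves \eqref{eq:scaled} with a potential at most $a^*/\mu^2$. A subsequence converges to a nonzero nonnegative solution of the system in (B). Both components are positive by the strong maximum principle, a contradiction. Interior estimates bound the gradient.
\end{proof}

We shall use the following form of the maximum principle. If $0\le h\le1$ and $\Delta h\ge(a_*/2)h$ weakly outside a closed set $K$, then
\begin{equation}\label{eq:comparison}
 h(y)\le Ce^{-\sigma\dist(y,K)}.
\end{equation}
To see this, compare $h$ on a ball $B_d(y_0)$ disjoint from $K$ with
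\[
 \sum_j\cosh(\sigma_0(y-y_0)_j)/\cosh(\sigma_0d/\sqrt N),\qquad\sigma_0^2=a_*/2.
\]

\begin{lemma}\label{lem:core}
Every rescaled solution satisfies
\begin{equation}\label{eq:decay}
 |z(y)|+|\nabla z(y)|\le Ce^{-\sigma\dist(y,K)},
\end{equation}
and $u,v\ge c$ on $B_1(y)$ for every $y\in K$.
\end{lemma}

\begin{proof}
Outside $K$ we have $\Delta(u+v)\ge(a_*/2)(u+v)$. So \eqref{eq:comparison} and interior estimates give \eqref{eq:decay}. If $y\in K$, the gradient bound makes one component at least $\delta/4$ on a ball of fixed radius about $y$. Now apply in turn the inequalities $u\ge G_{a^*}*v^p$ and $v\ge G_{a^*}*u^q$.
\end{proof}

Suppose that $\eps_n\to0$ and that the rescaled cores $K_n$ meet a fixed ball. Then a subsequence of the rescaled solutions converges in $C^1_{\rm loc}$ to a bounded positive solution of \eqref{eq:limit}, where $b=\lim A_n(0)$. If the part of $K_n$ that does not escape to infinity stays bounded, the limit decays exponentially by \eqref{eq:decay}. By (A) it is then a translate of $W_b$.

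We also need the local Pohozaev identity. Set
\[
 \mathcal T_{hj}=\delta_{hj}\Bigl(\nabla u\cdot\nabla v+Auv-\frac{u^{q+1}}{q+1}-\frac{v^{p+1}}{p+1}\Bigr)-\partial_hu\,\partial_jv-\partial_hv\,\partial_ju.
\]
By \eqref{eq:scaled}, $\sum_h\partial_h\mathcal T_{hj}=(\partial_jA)uv$. Hence
\begin{equation}\label{eq:pohozaev}
 \int\chi\,(\partial_jA)\,uv=-\sum_h\int(\partial_h\chi)\mathcal T_{hj}\qquad(\chi\in C_c^\infty(\R^N)).
\end{equation}

\section{Construction near prescribed configurations}\label{sec:construction}

The reduction below follows \cite[Section~3]{G}. The difference is that several peaks may now belong to one critical point, so we need all errors to be quadratic in the overlap of the peaks.

In this section $A(y)=a(\eps y)$ and $\eps\le1$. Put
\[
 X=(H^2\cap W^{2,N+1})(\R^N)^2,\qquad Y=(L^2\cap L^{N+1})(\R^N)^2.
\]
Let $\langle\cdot,\cdot\rangle$ be the $L^2$ pairing and $S(f,g)=(g,f)$. Define
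\begin{align*}
 \cE(u,v)&=\bigl((-\Delta+A)u-v_+^p,\ (-\Delta+A)v-u_+^q\bigr),\\
 I(u,v)&=\int\Bigl(\nabla u\cdot\nabla v+Auv-\frac{u_+^{q+1}}{q+1}-\frac{v_+^{p+1}}{p+1}\Bigr).
\end{align*}
Then $I'(z)h=\langle\cE(z),Sh\rangle$, and $S\cE'(z)$ is symmetric. The operator $-\Delta+A:X\to Y$ has a uniformly bounded inverse. The map $\cE:X\to Y$ is $C^1$, and $\cE'$ is uniformly H\"older continuous on bounded sets. These standard facts are \cite[Lemmas~3.1 and~2.4]{G}.

\subsection{Interactions between the peaks}

Fix $k$ labels $\alpha$ and assign a point $P_{i(\alpha)}$ to each. Put $b_\alpha=a(P_{i(\alpha)})$. For $\by=(y_\alpha)\in\R^{kN}$ let
\begin{gather*}
 W_\alpha=(U_\alpha,V_\alpha)=W_{b_\alpha}(\cdot-y_\alpha),\qquad T_\alpha=U_\alpha+V_\alpha,\qquad Z_{\alpha j}=\partial_jW_\alpha,\\
 \bar W=(\bar U,\bar V)=\sum_\alpha W_\alpha.
\end{gather*}
Let $\mathcal G$ be the Gram matrix of the $Z_{\alpha j}$. With $\tau=\frac12\min\{1,p-1,q-1\}$, define
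\[
 \Theta=\sum_{\alpha\ne\beta}(T_\alpha T_\beta)^{(1+\tau)/2},\qquad
 r=\|\Theta\|_Y+\sum_\alpha\bigl\|(A-b_\alpha)T_\alpha^{(1-\tau)/2}\bigr\|_Y.
\]
If $r\to0$, the centers separate, $A(y_\alpha+\cdot)\to b_\alpha$ locally uniformly, and $\mathcal G$ tends to a positive diagonal matrix. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cross}
 \int|A-b_\beta|T_\alpha T_\beta\le Cr^2\qquad(\alpha\ne\beta).
\end{equation}
Testing the profile equations gives
\begin{equation}\label{eq:swap}
 \int V_\beta^pV_\alpha-\int U_\alpha^qU_\beta=(b_\beta-b_\alpha)\int U_\beta V_\alpha.
\end{equation}
By \eqref{eq:cross} and Lemma~\ref{lem:profile}, the right side and its first two derivatives in $\by$ are $O(r^2)$.

The next inequalities cover all powers above one. They also hold with $(U,q)$ in place of $(V,p)$.

\begin{lemma}\label{lem:pointwise}
For $\alpha\ne\beta$ and $|h|\le1$,
\begin{align}
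 \Bigl|\bar V^p-\sum_\gamma V_\gamma^p\Bigr|+|\bar V^{p-1}-V_\alpha^{p-1}|V_\alpha&\le C\Theta,\label{eq:p1}\\
 \Bigl|\bar V^{p+1}-\sum_\gamma V_\gamma^{p+1}-(p+1)\sum_{\gamma\ne\gamma'}V_\gamma^pV_{\gamma'}\Bigr|&\le C\Theta^2,\label{eq:p2}\\
 \Bigl|\bar V^p-\sum_\gamma V_\gamma^p-pV_\alpha^{p-1}(\bar V-V_\alpha)\Bigr|V_\alpha&\le C\Theta^2,\label{eq:p3}\\
 |(\bar V+h)_+^p-\bar V^p-p\bar V^{p-1}h|V_\alpha&\le Ch^2,\label{eq:p4}\\
 |(\bar V+h)_+^{p-1}-\bar V^{p-1}|V_\alpha&\le C|h|,\label{eq:p5}\\
 |(\bar V+h)_+^{p-1}-V_\alpha^{p-1}-V_\beta^{p-1}|V_\alpha V_\beta&\le C(\Theta^2+h^2).\label{eq:p6}
\end{align}
\end{lemma}

\begin{proof}
At a given point let $t_1\ge t_2$ be the two largest of the numbers $V_\gamma$, with $t_2=0$ if $k=1$. They are bounded, and the choice of $\tau$ gives
\[
 t_1^{p-1}t_2\le C\Theta,\qquad t_1^{p-1}t_2^2+t_1t_2^p\le C\Theta^2.
\]
Expand the powers of $\bar V$ about $t_1$, and distinguish $V_\alpha=t_1$ from $V_\alpha\le t_2$. The left side of \eqref{eq:p1} is then at most $Ct_1^{p-1}t_2$. The left sides of \eqref{eq:p2}, \eqref{eq:p3}, and of \eqref{eq:p6} with $h=0$, are at most $C(t_1^{p-1}t_2^2+t_1t_2^p)$.

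If $|h|>\bar V/2$, then \eqref{eq:p4}--\eqref{eq:p6} follow from $V_\gamma\le2|h|$. If $|h|\le\bar V/2$, Taylor's formula gives \eqref{eq:p4} and \eqref{eq:p5}. It also bounds the change in the left side of \eqref{eq:p6} by $C\bar V^{p-2}|h|t_1t_2\le C\Theta|h|$.
\end{proof}

\subsection{The projected equation}

We first solve the equation modulo the translation modes.

\begin{lemma}\label{lem:projected}
If $r$ is small, there is a unique $(\phi,\mu)$ in a fixed small ball of $X\times\R^{kN}$ with
\begin{equation}\label{eq:projected}
 \cE(\bar W+\phi)=\sum\mu_{\alpha j}SZ_{\alpha j},\qquad\langle\phi,Z_{\alpha j}\rangle=0\quad\text{for all }\alpha,j.
\end{equation}
It is $C^1$ in $\by$ and satisfies $\|\phi\|_X+|\mu|\le Cr$. The linearization of \eqref{eq:projected} in $(\phi,\mu)$ has a uniformly bounded inverse.
\end{lemma}

\begin{proof}
Put $\mathcal L=\cE'(\bar W)$. By \eqref{eq:p1} and Lemma~\ref{lem:profile},
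\begin{equation}\label{eq:residual}
 \|\cE(\bar W)\|_Y+\|\mathcal LZ_{\alpha j}\|_Y\le Cr.
\end{equation}
We claim that $(\phi,\mu)\mapsto(\mathcal L\phi-\sum\mu_{\alpha j}SZ_{\alpha j},(\langle\phi,Z_{\alpha j}\rangle))$ has a uniformly bounded inverse. It is a compact perturbation of an isomorphism, so an a priori estimate suffices.

Suppose that $r\to0$, $\|\phi\|_X+|\mu|=1$, and the image tends to zero. Pairing with $SZ_{\alpha j}$ and using \eqref{eq:residual} gives $\mu\to0$. Every weak limit of $\phi(y_\alpha+\cdot)$ lies in the kernel described in (A) and is orthogonal to it, so it vanishes. By local compactness and the decay of the profiles, $(\bar V^{p-1}\phi_2,\bar U^{q-1}\phi_1)\to0$ in $Y$. The estimate for $-\Delta+A$ gives $\phi\to0$ in $X$, a contradiction.

The contraction principle and the implicit function theorem now prove the lemma.
\end{proof}

\subsection{The position map}

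Write $z_\by=\bar W+\phi$, and set
\begin{gather*}
 \cJ(\by)=I(z_\by),\qquad\Gamma_{\alpha j}(\by)=-\langle\cE(z_\by),SZ_{\alpha j}\rangle,\\
 \cJ_0(\by)=\sum_\alpha\int(A-b_\alpha)U_\alpha V_\alpha-\sum_{\alpha\ne\beta}\int V_\alpha^pV_\beta.
\end{gather*}
The map $\Gamma=-\mathcal G\mu$ is $C^1$. By uniqueness in Lemma~\ref{lem:projected}, it commutes with any relabeling of peaks assigned to the same point, and $\cJ$ is invariant under such a relabeling. If $\Gamma(\by)=0$, then $\cE(z_\by)=0$, and the maximum principle shows that $z_\by$ is a positive solution.

\begin{lemma}\label{lem:position}
If $r$ is small, then
\[
 \cJ=\mathrm{const}+\cJ_0+O(r^2),\qquad\Gamma=\nabla\cJ_0+O(r^2),\qquad|\nabla\cJ-\Gamma|\le Cr|\Gamma|.
\]
Suppose moreover that $r(\by^0)\to0$, and that $z$ is a solution with $\|z-\bar W(\by^0)\|_X\to0$. Then $z=z_\by$ for exactly one $\by$ in a fixed small ball about $\by^0$. This point is a zero of $\Gamma$, and $\by-\by^0\to0$.
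\end{lemma}

\begin{proof}
Since $\|\cE(\bar W+t\phi)\|_Y\le Cr$ for $0\le t\le1$, we have $\cJ=I(\bar W)+O(r^2)$. By \eqref{eq:cross}, the mixed quadratic terms of $I(\bar W)$ equal $\sum_{\alpha\ne\beta}\int U_\beta^qU_\alpha+O(r^2)$. By \eqref{eq:p2}, the mixed nonlinear terms equal $-\sum_{\alpha\ne\beta}\int(U_\beta^qU_\alpha+V_\alpha^pV_\beta)+O(r^2)$. This proves the first formula.

By \eqref{eq:residual} and \eqref{eq:p4}, $\Gamma_{\alpha j}=-\langle\cE(\bar W),SZ_{\alpha j}\rangle+O(r^2)$. Then \eqref{eq:cross} and \eqref{eq:p3} give
\[
 \Gamma_{\alpha j}=-\int(A-b_\alpha)\partial_j(U_\alpha V_\alpha)+\sum_{\beta\ne\alpha}\int\bigl(\partial_j(V_\alpha^p)V_\beta+\partial_j(U_\alpha^q)U_\beta\bigr)+O(r^2).
\]
By \eqref{eq:swap}, this is the second formula. For the third, let a dot denote $\partial/\partial y_{\alpha j}$. Then
\[
 \dot\cJ=\sum\mu_{\beta l}\langle Z_{\beta l},\dot\phi-Z_{\alpha j}\rangle,\qquad\langle Z_{\beta l},\dot\phi\rangle=-\langle\dot Z_{\beta l},\phi\rangle=O(r).
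\]

Finally, the map $\by\mapsto(\langle z-\bar W,Z_{\alpha j}\rangle)$ is $o(1)$ at $\by^0$. Its Jacobian $\mathcal G+O(\|z-\bar W\|_2)$ is uniformly positive definite on a fixed small ball. It therefore has exactly one zero there, at distance $o(1)$ from $\by^0$. At this zero, $(z-\bar W,0)$ solves \eqref{eq:projected}.
\end{proof}

\begin{proposition}\label{prop:existence}
In the setting of Theorem~\ref{thm:wells}, for small $\eps$ and each nonempty $J$, there is $z\in\cS_\eps$ whose core meets precisely the wells $\Omega_i$, $i\in J$.
\end{proposition}

\begin{proof}
Use one peak for each $i\in J$. Let $s_i$ be the order of $P_i$, and take $y_i=x_i/\eps$ with $|x_i-P_i|\le\eps^{1/s_i}$. Then $r=O(\eps)$, and Lemma~\ref{lem:position} gives
\[
 \Gamma_i=\eps M_i\nabla a(x_i)+O(\eps^2),\qquad M_i=\int U_iV_i.
\]
When $|x_i-P_i|=\eps^{1/s_i}$, convexity yields $(x_i-P_i)\cdot\Gamma_i\ge\eps^2(c-C\eps^{1/s_i})>0$. So $\Gamma$ has degree one on the product of these balls. At a zero, $z_\by=\bar W+O(\eps)$ uniformly, and its core has the stated property.
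\end{proof}

\section{Moving planes at an outermost point of the core}\label{sec:planes}

We show that the potential cannot increase in the outward direction at a point where a ball supports the core. No information on the interior of the core is used.

\subsection{Instability of the limiting solutions}

The first lemma applies to every bounded positive solution, whether or not it decays.

\begin{lemma}\label{lem:unstable}
Let $(u,v)$ be a bounded positive solution of \eqref{eq:limit}. There are nonnegative $f,g\in C_c(\R^N)$ such that
\[
 B(f,g):=\sqrt{pq}\iint(v^{(p-1)/2}f)(x)\,G_b(x-y)\,(u^{(q-1)/2}g)(y)\,dx\,dy>\|f\|_2\|g\|_2.
\]
\end{lemma}

\begin{proof}
Let $\eta=e^{-\kappa|y|}$, $f=\eta v^{(p+1)/2}$ and $g=\eta u^{(q+1)/2}$. Since $u=G_b*v^p$ and $v=G_b*u^q$,
\[
 \|f\|_2^2+\|g\|_2^2-\frac{2B(f,g)}{\sqrt{pq}}=\iint(\eta(x)-\eta(y))^2v^p(x)G_b(x-y)u^q(y)\,dx\,dy.
\]
We have $(\eta(x)-\eta(y))^2\le4\eta(x)\eta(y)\sinh^2(\kappa|x-y|/2)$. Also $\eta v^p\le Cf$ and $\eta u^q\le Cg$. By Young's inequality the right side is at most
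\[
 C\,\|\sinh^2(\kappa|\cdot|/2)G_b\|_1\,\|f\|_2\|g\|_2=o(1)\|f\|_2\|g\|_2\qquad(\kappa\to0).
\]
Thus $B(f,g)\ge(\sqrt{pq}-o(1))\|f\|_2\|g\|_2$. Fix $\kappa$ small, and approximate $f,g$ in $L^2$ by functions with compact support.
\end{proof}

\subsection{The reflection argument}

\begin{proposition}\label{prop:planes}
Let $z_n$ be rescaled solutions with $\eps_n\to0$, potentials $A_n$ and cores $K_n$. There are no numbers $\theta>0$, $\gamma_n>0$ and $\Lambda_n\ge L_n\to\infty$ for which all of the following hold:
\begin{enumerate}
\item[(a)] $0\in K_n$ and $K_n\cap B_{\Lambda_n}\subset\{y_1\le-\theta|y|^2/L_n\}$;
\item[(b)] $\partial_1A_n\ge\gamma_n$ in $B_{L_n}$;
\item[(c)] $e^{-\beta\Lambda_n}+\sup_{t\ge L_n}e^{-\beta t}\|\nabla A_n\|_{L^\infty(B_t)}=o(\gamma_n)$ for every $\beta>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that they hold. After passing to a subsequence, $A_n\to b$ and $z_n$ converges to a bounded positive solution of \eqref{eq:limit}, locally uniformly. We omit the index $n$.

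\emph{Choice of the plane.} For $\lambda\le0$ put
\[
 \Pi_\lambda=\{y_1>\lambda\},\qquad y^\lambda=(2\lambda-y_1,y_2,\dots,y_N),\qquad h^\lambda(y)=h(y^\lambda).
\]
Let $\mathcal R_\lambda$ be the inverse of $-\Delta+A^\lambda$ in $L^2(\Pi_\lambda)$ with the Dirichlet condition. It is symmetric, preserves positivity, and has norm at most $1/a_*$. Take a continuous $0\le\chi\le1$ that equals one on $B_{\Lambda/2}$ and has compact support in $B_\Lambda$. Define
\[
 c_1=\chi pv^{p-1},\qquad c_2=\chi qu^{q-1},\qquad\vartheta(\lambda)=\|\sqrt{c_1}\,\mathcal R_\lambda\sqrt{c_2}\|.
\]
Translating $\Pi_\lambda$ to $\Pi_0$ and using the resolvent identity shows that $\vartheta$ is continuous. By (a), $c_1,c_2\le a_*/2$ in $\Pi_0$. Hence $\vartheta(0)\le1/2$.

For fixed $\lambda$, the operators $\mathcal R_\lambda$ converge strongly, as $n\to\infty$, to the operator with kernel $G_b(x-y)-G_b(x-y^\lambda)$. This kernel increases to $G_b(x-y)$ as $\lambda\to-\infty$. Lemma~\ref{lem:unstable} therefore gives $\lambda_0<0$, independent of $n$, with $\vartheta(\lambda_0)>1$ for large $n$. From now on $\lambda\in(\lambda_0,0)$ is chosen so that $\vartheta(\lambda)=1$.

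\emph{The adjoint solution.} The operator $\sqrt{c_1}\,\mathcal R_\lambda\sqrt{c_2}$ is compact and preserves positivity. So there are nonzero $f,g\ge0$ with $\sqrt{c_1}\,\mathcal R_\lambda\sqrt{c_2}\,g=f$ and $\sqrt{c_2}\,\mathcal R_\lambda\sqrt{c_1}\,f=g$. The nonnegative functions $\psi_1=\mathcal R_\lambda\sqrt{c_2}\,g$ and $\psi_2=\mathcal R_\lambda\sqrt{c_1}\,f$ vanish on $\partial\Pi_\lambda$ and solve
\begin{equation}\label{eq:adjoint}
 (-\Delta+A^\lambda)\psi_1=c_2\psi_2,\qquad(-\Delta+A^\lambda)\psi_2=c_1\psi_1\quad\text{in }\Pi_\lambda.
\end{equation}
By elliptic regularity they are $C^1$ up to the boundary and tend to zero at infinity. Normalize them so that $\psi=\psi_1+\psi_2$ has maximum one. Then $|\nabla\psi|\le C$.

Outside the cap $\mathcal C=K\cap\operatorname{supp}\chi\cap\overline{\Pi_\lambda}$ we have $\Delta\psi\ge(a_*/2)\psi$. Thus the maximum is attained at some $y_*\in\mathcal C$. By (a), points of $\mathcal C$ satisfy $|y|^2\le|\lambda_0|L/\theta$, so $\mathcal C\subset B_{L/4}$ for large $n$. Applying \eqref{eq:comparison} to $\psi$ extended by zero, we get
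\begin{equation}\label{eq:psi}
 \psi(y)\le Ce^{-\sigma|y|}\qquad(|y|\ge L/2).
\end{equation}

\emph{The integral inequality.} The pair $(\hat u,\hat v)=z^\lambda-z$ vanishes on $\partial\Pi_\lambda$. By convexity of the powers,
\begin{align*}
 (-\Delta+A^\lambda)\hat u&\ge pv^{p-1}\hat v+(A-A^\lambda)u,\\
 (-\Delta+A^\lambda)\hat v&\ge qu^{q-1}\hat u+(A-A^\lambda)v.
\end{align*}
Multiply by $\psi_1$ and $\psi_2$ respectively, add, and use \eqref{eq:adjoint}. The integration by parts is justified by Lemma~\ref{lem:bound} and the exponential decay of the $\psi_j$ and their gradients. We obtain
\begin{equation}\label{eq:key}
 \int_{\Pi_\lambda}(A-A^\lambda)(u\psi_1+v\psi_2)
 \le\int_{\Pi_\lambda}(\chi-1)\bigl(pv^{p-1}\hat v\psi_1+qu^{q-1}\hat u\psi_2\bigr).
\end{equation}

\emph{Comparison of the terms.} By \eqref{eq:psi} and (c), the right side of \eqref{eq:key} is $O(e^{-\sigma\Lambda/4})=o(\gamma)$. For $y\in\Pi_\lambda$ with $|y|\ge L/2$ we have $|y^\lambda|\le2|y|$. Condition (c) with $\beta=\sigma/4$ then gives
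\[
 |A-A^\lambda|\le3|y|\,\|\nabla A\|_{L^\infty(B_{2|y|})}\le o(\gamma)|y|e^{\sigma|y|/2}.
\]
So this region contributes $o(\gamma)$ to the left side.

In $\Pi_\lambda\cap B_{L/2}$, condition (b) gives $A-A^\lambda\ge2\gamma(y_1-\lambda)\ge0$. Since $\psi(y_*)=1$, $\psi=0$ on $\partial\Pi_\lambda$ and $|\nabla\psi|\le C$, there is a ball of fixed radius about $y_*$ on which $\psi\ge1/2$ and $y_1-\lambda\ge c$. On this ball $u,v\ge c$, by Lemma~\ref{lem:core}. The left side of \eqref{eq:key} is therefore at least $c\gamma-o(\gamma)$, a contradiction.
\end{proof}

\section{Uniqueness in potential wells}\label{sec:wells}

\subsection{Localization of the core}

We apply Proposition~\ref{prop:planes} at the point of the core farthest from the center of a well. The other sets $\Omega_j$ in the definition of $\cS_\eps$ are arbitrary here.

\begin{proposition}\label{prop:well}
Let $\Omega_i$ be a well centered at $P$. There is $C$ such that $K(z)\cap\Omega_i\subset B_{C\eps}(P)$ for all small $\eps$ and all $z\in\cS_\eps$.
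\end{proposition}

\begin{proof}
By convexity near $P$ and compactness,
\begin{equation}\label{eq:order}
 (x-P)\cdot\nabla a\ge c|x-P|^s\ \text{ near }\overline{\Omega_i},\qquad|\nabla a|\le C|x-P|^{s-1}\ \text{ in }\R^N.
\end{equation}
Let $x_0$ be a point of $K(z)\cap\overline{\Omega_i}$ farthest from $P$, and put $R=|x_0-P|$. Suppose that $R/\eps\to\infty$ along a sequence $\eps\to0$, and let $e=(x_0-P)/R$. For a small fixed $\theta_1$ and $|x-x_0|\le\theta_1R$, \eqref{eq:order} gives
\[
 R\,\partial_ea(x)=(x-P)\cdot\nabla a(x)+(x_0-x)\cdot\nabla a(x)\ge c'R^s.
\]
Let $d>0$ be less than the distance from $\Omega_i$ to the other sets, and decrease $\theta_1$ so that $\theta_1R\le d$. Rescale about $x_0$ with $e$ as the first axis, and take
\[
 L=\theta_1R/\eps,\qquad\Lambda=d/\eps,\qquad\gamma=c'\eps R^{s-1}.
\]
Condition (b) of Proposition~\ref{prop:planes} holds. Since $K(z)\cap B_d(x_0)\subset\overline{B_R(P)}$, condition (a) holds with $\theta=\theta_1/2$. Finally $\gamma\ge c\eps^s$, and for $t\ge L$,
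\[
 \|\nabla A\|_{L^\infty(B_t)}\le C\eps(R+\eps t)^{s-1}\le C\gamma(t/L)^{s-1}.
\]
So (c) holds as well, a contradiction.
\end{proof}

The same argument keeps the core away from infinity.

\begin{proposition}\label{prop:infinity}
Under \eqref{eq:infinity}, for small $\eps$ the cores of all solutions of \eqref{eq:system} lie in $B_{2R_0}$.
\end{proposition}

\begin{proof}
Let $x_0$ be a point of the core farthest from the origin. Suppose that $R=|x_0|\ge2R_0$ along a sequence $\eps\to0$, and put $e=x_0/R$. For a small fixed $\theta_1$ and $|x-x_0|\le\theta_1R$, \eqref{eq:infinity} gives
\[
 R\,\partial_ea(x)\ge x\cdot\nabla a(x)-\theta_1R|\nabla a(x)|\ge\tfrac12c_0Re^{-2C_0R}.
\]
Take $L=\Lambda=\theta_1R/\eps$ and $\gamma=\frac12c_0\eps e^{-2C_0R}$. Conditions (a) and (b) hold as before. Condition (c) holds because $\nabla a$ is bounded and $e^{-\beta\theta_1R/\eps}=o(\gamma)$ uniformly in $R\ge2R_0$. This contradicts Proposition~\ref{prop:planes}.
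\end{proof}

\subsection{Comparison of two solutions}

The last step subtracts two Pohozaev identities, as in \cite{CLL} and \cite[Section~4]{G}. Convexity takes the place of nondegeneracy.

\begin{proof}[Proof of Theorem~\ref{thm:wells}]
Propositions~\ref{prop:existence} and~\ref{prop:well} give existence and the location of the core. Suppose that, along a sequence $\eps\to0$, two distinct solutions $z,\tilde z\in\cS_\eps$ correspond to the same $J$. Work in scaled variables and put $\varphi=(z-\tilde z)/\|z-\tilde z\|_\infty$. It solves
\[
 (-\Delta+A)\varphi_1=h_1\varphi_2,\qquad(-\Delta+A)\varphi_2=h_2\varphi_1,
\]
where $h_1,h_2$ are difference quotients of the powers. They are bounded, and at most $a_*/2$ outside the two cores. Kato's inequality, \eqref{eq:comparison}, \eqref{eq:decay} and Proposition~\ref{prop:well} give
\begin{equation}\label{eq:tails}
 |f|+|\nabla f|\le C\sum_{i\in J}e^{-\sigma|y-P_i/\eps|}\qquad(f=z,\tilde z,\varphi).
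\end{equation}

Fix $i\in J$ and move the origin to $P_i$. Along a subsequence, $z\to W_i(\cdot-\zeta)$ and $\tilde z\to W_i(\cdot-\tilde\zeta)$ locally, where $W_i=W_{a(P_i)}$. By \eqref{eq:order}, the functions $Q_\eps=\eps^{-s}(A-A(0))$ satisfy $|\nabla Q_\eps|\le C|y|^{s-1}$. So we may assume that $Q_\eps\to Q$ locally uniformly, with weak-$*$ convergence of the gradients on bounded sets. The limit is convex and $Q\ge c|y|^s$.

Let $\varrho=U_iV_i$ and $g=Q*\varrho$. For $e\ne0$ the measure $\partial_{ee}Q$ is nonnegative and nonzero. Since $\varrho>0$, it follows that $D^2g$ is positive definite everywhere.

Use \eqref{eq:pohozaev} with $\chi(y)=\chi_0(\eps y)$, where $\chi_0$ is a fixed cutoff equal to one near $P_i$ and supported in $\Omega_i$. By \eqref{eq:tails} the right side is $O(e^{-c/\eps})$. Dividing by $\eps^s$ and passing to the limit gives $\nabla g(\zeta)=\nabla g(\tilde\zeta)=0$. Hence $\zeta=\tilde\zeta$.

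By (A) and \eqref{eq:tails}, a subsequence of $\varphi$ now converges locally to $t\cdot\nabla W_i(\cdot-\zeta)$ for some $t\in\R^N$. Subtract the identities \eqref{eq:pohozaev} for $z$ and $\tilde z$, and divide by $\eps^s\|z-\tilde z\|_\infty$. The difference quotient of $\mathcal T_{hj}$ is bounded by $C(|\varphi|+|\nabla\varphi|)$, so the right side again tends to zero. In the limit,
\[
 0=\int\nabla Q(y)\;t\cdot\nabla\varrho(y-\zeta)\,dy=-D^2g(\zeta)t.
\]
Thus $t=0$. This holds for each $i\in J$, so \eqref{eq:tails} gives $\|\varphi\|_\infty\to0$, contrary to the normalization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Any ball containing $P$ and $B_{2R_0}$ is a well. By Proposition~\ref{prop:infinity} it contains the core of every solution. Apply Theorem~\ref{thm:wells} with $m=1$.
\end{proof}

\section{The number of solutions near nondegenerate critical points}\label{sec:count}

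We turn to the setting of Theorem~\ref{thm:clusters}. Write $\ell=\log(1/\eps)$, $A(y)=a(\eps y)$, $H_i=D^2a(P_i)$, $M_i=\int U_iV_i$ and $w_i=w_{a(P_i)}$.

\subsection{Compactness}

A core of bounded size must lie near the critical set.

\begin{lemma}\label{lem:critical}
If the rescaled core of a solution is covered by $k_0$ unit balls, then $|\nabla a|\le C(k_0)\eps\ell$ on $K(z)$ for small $\eps$.
\end{lemma}

\begin{proof}
Let $y_0$ be in the rescaled core and let $C_1$ be large. One of the annuli $jC_1\ell\le|y-y_0|\le(j+1)C_1\ell$, $1\le j\le2k_0+1$, misses the core. In \eqref{eq:pohozaev} take $\chi$ passing from one to zero in the middle third of this annulus. By \eqref{eq:decay}, the right side is $O(\eps^2)$. On the support of $\chi$ we have $\nabla A=\eps\nabla a(\eps y_0)+O(\eps^2\ell)$. Since $\int\chi uv\ge c$ by Lemma~\ref{lem:core}, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clusters}\textup{(i)} and \textup{(ii)(a)}]
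The rescaled cores are covered by a bounded number of unit balls. At minima this is Proposition~\ref{prop:well}. At the other points it follows from the bound on $\cQ_i$ and the lower bound in Lemma~\ref{lem:core}.

Along a subsequence, the cores thus stay within bounded distance of $k$ points $y_\alpha$ of the core whose mutual distances tend to infinity. At most one of these belongs to each minimum. Lemma~\ref{lem:critical} and nondegeneracy give $|y_\alpha-P_{i(\alpha)}/\eps|\le C\ell$. After a bounded change of the $y_\alpha$, the remarks following Lemma~\ref{lem:core} give $z_n(y_\alpha+\cdot)\to W_{i(\alpha)}$ locally. By \eqref{eq:decay}, $z_n-\bar W\to0$ in $L^2\cap L^\infty$. This proves (i), and (ii)(a) follows.
\end{proof}

In this proof $r\to0$, so the equations also give $z_n-\bar W\to0$ in $X$. By Lemma~\ref{lem:position}, for fixed $\bk$ and small $\eps$, every element of $\cS_\eps(\bk)$ is therefore of the form $z_\by$, with
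\begin{equation}\label{eq:apriori}
 \Gamma(\by)=0,\qquad y_\alpha=P_{i(\alpha)}/\eps+\xi_\alpha,\qquad|\xi|\le C\ell,\qquad r=o(1).
\end{equation}

\subsection{The reduced energy}

Fix $\bk$ with $k_i\le1$ at minima, and use $\xi$ as the variable. Write $\alpha\sim\beta$ if $\alpha\ne\beta$ and $i(\alpha)=i(\beta)$. Put $d_{\alpha\beta}=|\xi_\alpha-\xi_\beta|$ and
\[
 F(\xi)=\sum_\alpha\frac{M_{i(\alpha)}}2\,\xi_\alpha\cdot H_{i(\alpha)}\xi_\alpha-\eps^{-2}\sum_{\alpha\sim\beta}w_{i(\alpha)}(d_{\alpha\beta}),\qquad
 \omega=\max_{\alpha\sim\beta}w_{i(\alpha)}(d_{\alpha\beta}),
\]
with $\omega=0$ if there is no such pair. Suppose that $|\xi|\le\ell^2$ and that $\omega$ is small. For $\alpha\sim\beta$, Lemma~\ref{lem:profile} gives
\[
 \|(T_\alpha T_\beta)^{(1+\tau)/2}\|_Y^2\le Ce^{-(1+\tau/2)\sqrt{b_\alpha}\,d_{\alpha\beta}}\le C\omega^{1+\tau/4}.
\]
Peaks at different points overlap by $O(e^{-c/\eps})$. Let $\tilde\cJ=\eps^{-2}(\cJ-\mathrm{const})$, with a suitable constant, and $\tilde\Gamma=\eps^{-2}\Gamma$. Taylor expansion of $a$ and Lemma~\ref{lem:position} yield
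\begin{equation}\label{eq:reduced}
 \eps^{-2}r^2+|\tilde\cJ-F|+|\tilde\Gamma-\nabla F|\le C\bigl(\eps\ell^6+\eps^{-2}\omega^{1+\tau/4}\bigr).
\end{equation}
If $\omega\le\eps^2\ell^3$, the right side is $O(\eps^\nu)$ with $\nu=\tau/4$. A zero of $\Gamma$ in this range gives an element of $\cS_\eps(\bk)$ for small $\eps$, since $\|\phi\|_X\to0$.

Split $\xi=(\xi',\xi'')$ according to the negative and positive eigenspaces of the $H_i$. The function $F$ is even in $\xi''$, and $\Psi(\xi'):=-F(\xi',0)$ is a positive definite quadratic form plus nonnegative interactions. When $\omega$ is small, $w_i'(d_{\alpha\beta})<0$, and so
\begin{equation}\label{eq:transverse}
 \xi''\cdot\nabla_{\xi''}F\ge c|\xi''|^2.
\end{equation}

The interaction in an actual solution is controlled by the potential.

\begin{lemma}\label{lem:interaction}
Every point satisfying \eqref{eq:apriori} has $\omega\le C\eps^2\ell$.
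\end{lemma}

\begin{proof}
Let $\omega=w_i(d)$ be attained by a pair containing $\alpha_0$. Then $d\to\infty$. Let $\mathcal A$ be the set of peaks joined to $\alpha_0$ by steps of length at most $2d$. Its diameter is at most $2kd$. Consider $\sum_{\alpha\in\mathcal A}(\xi_\alpha-\xi_{\alpha_0})\cdot\nabla_{\xi_\alpha}F$.

Each pair within $\mathcal A$ contributes $-2\eps^{-2}w_i'(d_{\alpha\beta})d_{\alpha\beta}>0$, and these terms add up to at least $c\eps^{-2}\omega d$. The remaining terms are $O(d\ell+d\eps^{-2}w_i(2d))$. Since $\Gamma=0$, \eqref{eq:reduced} gives
\[
 \omega\le C\bigl(\eps^2\ell+w_i(2d)+\omega^{1+\tau/4}\bigr).
\]
The last two terms are $o(\omega)$.
\end{proof}

\subsection{Uniqueness of chains}

We next compute the Jacobian of $\Gamma$ at a zero. The diagonal blocks are obtained from the others by differentiating the equation.

\begin{lemma}\label{lem:jacobian}
At a zero of $\Gamma$ with $|\xi|\le C\ell$ and $\omega\le\eps^2\ell^3$, we have $D\tilde\Gamma=D^2F+o(1)$.
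\end{lemma}

\begin{proof}
Here $r^2=o(\eps^2)$. Put $z=z_\by$ and $\cH=S\cE'(z)$. By \eqref{eq:residual} and \eqref{eq:p5}, $\|\cH Z_{\alpha j}\|_Y\le Cr$. Differentiate \eqref{eq:projected} with respect to $y_{\beta l}$. Since $\mu=0$ at the point,
\[
 \cE'(z)\dot\phi-\sum\dot\mu_{\alpha j}SZ_{\alpha j}=\cE'(z)Z_{\beta l},\qquad\langle\dot\phi,Z_{\alpha j}\rangle=O(r).
\]
Lemma~\ref{lem:projected} gives $\|\dot\phi\|_X\le Cr$. As $\cE(z)=0$,
\[
 \frac{\partial\Gamma_{\alpha j}}{\partial y_{\beta l}}=\langle\cH Z_{\alpha j},Z_{\beta l}-\dot\phi\rangle=\langle\cH Z_{\alpha j},Z_{\beta l}\rangle+O(r^2).
\]

Let $\beta\ne\alpha$. The linearized equation for $Z_{\alpha j}$, together with \eqref{eq:cross} and \eqref{eq:p6}, gives
\[
 \langle\cH Z_{\alpha j},Z_{\beta l}\rangle=-\int\bigl(\partial_jV_\alpha\,\partial_l(V_\beta^p)+\partial_jU_\alpha\,\partial_l(U_\beta^q)\bigr)+O(r^2).
\]
By \eqref{eq:swap}, this equals $\eps^2\partial^2F/\partial\xi_{\alpha j}\partial\xi_{\beta l}+o(\eps^2)$.

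Differentiating \eqref{eq:scaled} gives $\cH\partial_lz=-(\partial_lA)Sz$. Also $\partial_lz=\sum_\beta Z_{\beta l}+\partial_l\phi$ and $|\nabla A|\le C\eps^2(\ell+|y-y_\alpha|)$. Therefore
\begin{align*}
 \sum_\beta\langle\cH Z_{\alpha j},Z_{\beta l}\rangle
 &=-\int(\partial_lA)(v\,\partial_jU_\alpha+u\,\partial_jV_\alpha)+O(r^2)\\
 &=\int(\partial_{jl}A)U_\alpha V_\alpha+O(\eps^2\ell r+r^2)
 =\eps^2M_{i(\alpha)}(H_{i(\alpha)})_{jl}+o(\eps^2).
\end{align*}
The interactions in $F$ are translation invariant, so $\sum_\beta\partial^2F/\partial\xi_{\alpha j}\partial\xi_{\beta l}=M_{i(\alpha)}(H_{i(\alpha)})_{jl}$. Subtracting the terms with $\beta\ne\alpha$ gives the diagonal blocks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clusters}\textup{(ii)(b)}]
At a point with $k_i\ge2$ the index is one, so each $\xi_\alpha'$ is a real number. Choose $d_0$ with $w_i''>0$ on $[d_0,\infty)$. Let $\mathcal V$ be the closed convex set where, at each such point, the $\xi'_\alpha$ increase with the label and have gaps at least $d_0$. On $\mathcal V$ the function $\Psi$ is uniformly convex, with a constant independent of $\eps$.

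Let $\xi_*'$ be its minimizer and $\xi_*=(\xi_*',0)$. Equally spaced peaks with gaps $C\ell$ show that $\Psi(\xi'_*)\le C\ell^2$. Hence $|\xi_*|\le C\ell$ and $\omega(\xi_*)\le C\eps^2\ell^2$. In particular $\xi_*'$ is interior to $\mathcal V$, and $\nabla F(\xi_*)=0$. The Hessian $D^2F(\xi_*)$ is block diagonal. Its $\xi'$ block is at most $-c$, and its $\xi''$ block is at least $c$ by \eqref{eq:transverse}. Its inverse is thus uniformly bounded.

Let $\mathcal B$ be the ball of radius $\eps^{\nu/2}$ about $\xi_*$. By Lemma~\ref{lem:profile}, the second and third derivatives of $F$ are $O(\ell^2)$ within unit distance of any point where $\omega\le C\eps^2\ell^2$. So $D^2F=D^2F(\xi_*)+o(1)$ in $\mathcal B$. By \eqref{eq:reduced}, $\tilde\Gamma$ has degree $\operatorname{sgn}\det D^2F(\xi_*)$ on $\mathcal B$. By Lemma~\ref{lem:jacobian}, every zero in $\mathcal B$ is nondegenerate and has this same sign. There is consequently exactly one zero in $\mathcal B$, and it gives an element of $\cS_\eps(\bk)$.

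Conversely, represent any element of $\cS_\eps(\bk)$ as in \eqref{eq:apriori}. Lemma~\ref{lem:interaction} and \eqref{eq:reduced} give $|\nabla F(\xi)|\le C\eps^\nu$. By \eqref{eq:transverse}, $|\xi''|\le C\eps^\nu$. After relabeling, $\xi'\in\mathcal V$ and $|\nabla\Psi(\xi')|\le C\ell^2\eps^\nu$. Uniform convexity gives $|\xi-\xi_*|\le C\ell^2\eps^\nu$, so $\xi\in\mathcal B$.
\end{proof}

\subsection{A second cluster at points of higher index}

When the negative eigenspace has dimension at least two, a chain can be turned into its own reversal. This produces a parity obstruction to uniqueness.

\begin{proof}[Proof of Theorem~\ref{thm:clusters}\textup{(ii)(c)}]
There is $i_0$ with $k_{i_0}\ge2$ and $\iota_{i_0}\ge2$. Put
\[
 D'=\{\Psi<\ell^3\},\qquad B''=\{|\xi''|\le1\},\qquad D=\overline{D'}\times B''.
\]
The set $D$ is compact, and on it $|\xi|\le\ell^2$ and $\omega\le\eps^2\ell^3$. For large $t$ we have $w_i'(t)<0$ and $w_i(t+2)\ge cw_i(t)$. Hence
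\begin{equation}\label{eq:levels}
 -\Psi(\xi')-1\le\tilde\cJ(\xi)\le C-c\Psi(\xi')\quad\text{in }D.
\end{equation}

At each point place the peaks on a line in the negative eigenspace, with gaps $C\ell$ and symmetrically about the origin. A single peak is placed at the origin. At $P_{i_0}$, rotate the line through an angle $\theta\in[0,\pi]$ in a plane of negative directions. This defines a path $\gamma(\theta)$ in $D'$ with $\Psi(\gamma)+1\le C_2\ell^2$. It satisfies $\gamma(\pi)=\varsigma\gamma(0)$, where $\varsigma$ reverses the labels at $P_{i_0}$. The involution $\varsigma$ preserves $D$ and has no fixed point there.

By \eqref{eq:levels}, $\tilde\cJ\ge-C_2\ell^2$ on $\gamma\times B''$, while $\tilde\cJ\le-c_3\ell^3$ on $\partial D'\times B''$. Take a smooth $h\ge0$ that vanishes below $-c_3\ell^3$ and equals one above $-C_2\ell^2$. Let $\Phi_t$ be the flow of the $C^1$ field $-h(\tilde\cJ)\tilde\Gamma$. It commutes with $\varsigma$ and fixes $\partial D'\times B''$. By \eqref{eq:reduced} and \eqref{eq:transverse}, $\xi''\cdot\tilde\Gamma''>0$ when $|\xi''|=1$, so $D$ is positively invariant. By Lemma~\ref{lem:position},
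\[
 \frac d{dt}\tilde\cJ\le-\tfrac12h|\tilde\Gamma|^2\quad\text{along the flow}.
\]

Suppose that $\Gamma$ has at most one zero in $D$, up to relabeling. Then the zeros are finite in number and lie on one level of $\tilde\cJ$. The sets
\[
 \mathcal X_t=\{\xi'\in\overline{D'}:\tilde\cJ(\Phi_t(\xi',0))\ge-C_2\ell^2\}
\]
are compact subsets of $D'$ and decrease with $t$. Let $\mathcal X$ be their intersection. Each trajectory starting from $\mathcal X\times\{0\}$ converges to a zero, so it stays at or above the level of the zeros. Passing from near one zero to near another lowers $\tilde\cJ$ by a fixed amount. The limit is therefore a locally constant function on $\mathcal X$. Since $\varsigma$ permutes the zeros without fixed points, there is an open set $\mathcal O\subset D'$, possibly empty, with
\[
 \mathcal O\cap\varsigma\mathcal O=\varnothing,\qquad\mathcal X\subset\mathcal O\cup\varsigma\mathcal O.
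\]
Fix $t$ so large that $\mathcal X_t\subset\mathcal O\cup\varsigma\mathcal O$.

Let $f(\xi')$ be the $\xi'$ component of $\Phi_t(\xi',0)$. This map is the identity on $\partial D'$, and $f^{-1}(\gamma)\subset\mathcal X_t$. Thus $\deg(f,\mathcal O,\gamma(\theta))$ is an integer $j$ independent of $\theta$. Since $f$ commutes with $\varsigma$,
\[
 \deg(f,\varsigma\mathcal O,\gamma(0))=\deg(f,\mathcal O,\gamma(\pi))=j.
\]
It follows that $1=\deg(f,D',\gamma(0))=2j$, which is impossible.

So $\Gamma$ has two zeros in $D$ that are not relabelings of each other. If they gave the same solution along a sequence $\eps\to0$, their profile sums would differ by $o(1)$. After relabeling, the centers would then differ by $o(1)$, and they would coincide by Lemma~\ref{lem:position}. Hence $\#\cS_\eps(\bk)\ge2$.
\end{proof}

\subsection{The count}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
The first assertion of (i) is Theorem~\ref{thm:wells}. If some $\iota_i\ge1$, consider the vectors $\bk$ whose only nonzero entry is $k_i$. The classes $\cS_\eps(\bk)$ are disjoint, and by Theorem~\ref{thm:clusters}(ii) each is nonempty for small $\eps$. Thus $\#\cS_\eps\to\infty$.

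For (ii), Theorem~\ref{thm:clusters}(i) shows that for small $\eps$ every solution satisfying the bounds lies in some $\cS_\eps(\bk)$ with $0\le k_i\le\bar k_i$. There are $\prod_i(\bar k_i+1)-1$ such classes, and each has exactly one element. That element satisfies the bounds, since $\cQ_i\to k_iE_i$.

For (iii), Proposition~\ref{prop:infinity} puts the core in $B_{2R_0}$. By Lemma~\ref{lem:core}, the rescaled core is covered by a number of unit balls depending only on $E$. Lemma~\ref{lem:critical} then places the core in $\bigcup_i\Omega_i$ for small $\eps$.
\end{proof}

\end{document}
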